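\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\SF}{\mathrm{sf}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[A short proof of Hein's theorem]{A short proof of Hein's theorem on complete Calabi--Yau metrics from rational elliptic surfaces}
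\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hein constructed complete Calabi--Yau metrics on the complement of any fibre of a rational elliptic surface and determined their asymptotic geometry. We give a short proof of both results for all fibre types. The background metric is obtained by averaging the given K\"ahler form along the fibres. The Monge--Amp\`ere equation is solved by maximum principles and local estimates, and decay follows from Harnack's inequality. No weighted Sobolev inequality, global Moser iteration or weighted Fredholm theory is used. The existence proof works for every K\"ahler form and every normalization of the volume form.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to\mathbb P^1$ be a rational elliptic surface, that is, the blow-up of $\mathbb P^2$ at the base points of a pencil of cubics with smooth general member. Let $D$ be any fibre and put $M=X\setminus D$. We take $D=f^{-1}(\infty)$, so that $f\colon M\to\C$ is a proper holomorphic function. Let $\Omega$ be a meromorphic $2$-form on $X$ with divisor $-D$.

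We recall Hein's terminology. Let $g_{\eps,\tau}$ be the flat metric on $T^2$ of area $\eps$ and modulus $\tau$, and let $g$ be a complete metric on $M$.
\begin{itemize}
\item $g$ is \emph{ALH} if the complement of a compact set is diffeomorphic to $\R^+\times T^3$ in such a way that $g$ converges exponentially, with all derivatives, to a flat product metric. It is ALH$(\ell,\eps,\tau)$ if the limiting metric on $T^3$ is $\ell^2d\varphi^2\oplus g_{\eps,\tau}$, where $\varphi\in\R/2\pi\Z$.
\item $g$ is ALG$(\nu,[\theta,\eps,\tau])$ if $\{\varrho\in\C:|\varrho|>r_0,\ 0<\arg\varrho<2\pi\theta\}\times T^2$ embeds with dense image in the complement of a compact set, and $|\nabla^k(g-g_\infty)|=O(|\varrho|^{-\nu-k})$ for all $k\ge0$ with respect to $g_\infty=|d\varrho|^2\oplus g_{\eps,\tau}$.
\item A \emph{bad cycle} is a $2$-torus swept out by carrying a simple loop in a fibre once around $D$. The class of the loop must be primitive and monodromy invariant.
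\end{itemize}
We fix $o\in M$, put $r=1+\operatorname{dist}(o,\cdot)$, and write $\asymp$ for equality up to bounded positive factors.

\begin{theorem}\label{main}
Let $\omega$ be any K\"ahler form on $M$, let $\eps$ be the $\omega$-area of the fibres, and let $\alpha>0$. There is $\psi\in C^\infty(M)$ such that $\omega_\CY=\omega+\ddb\psi$ is a complete K\"ahler metric with
\[\omega_\CY^2=\alpha\,\Omega\wedge\bar\Omega .\]
It has the following asymptotics.

\textup{(i)} If $D$ is smooth, then $\omega_\CY$ is ALH. If also $\omega$ integrates to zero over the bad cycles, it is ALH$(\ell,\eps,\tau)$. Here $\tau$ is the modulus of $D$ and $\ell^2\eps=i\alpha\int_DR\wedge\bar R$, where $R$ is the residue of $\Omega$.

\textup{(ii)} If $D$ is singular with finite monodromy, then $\omega_\CY$ is ALG$(\nu,[\theta,\eps,\tau])$ as follows, with $\zeta_3=e^{2\pi i/3}$.
\[
\begin{array}{c|ccccccc}
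D&\mathrm I_0^*&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\\hline
\theta&1/2&1/6&1/4&1/3&2/3&3/4&5/6\\
\tau&\textup{any}&\zeta_3&i&\zeta_3&\zeta_3&i&\zeta_3\\
\nu&2&2&2&2&1/2&2/3&4/5
\end{array}
\]

\textup{(iii)} If $D$ has infinite monodromy, the following hold near infinity, for all $k\ge1$.
\[
\begin{array}{l|c|c}
D&\mathrm I_b&\mathrm I_b^*\\\hline
|B(o,R)|\asymp&R^{4/3}&R^2\\
\inj\asymp|B(\cdot,1)|\asymp&r^{-1/3}&(\log r)^{-1/2}\\
|\Rm|\asymp&r^{-2}&r^{-2}(\log r)^{-1}\\
|\nabla^k\Rm|\le&C_kr^{-2-k}&C_kr^{-2-k}(\log r)^{-1}\\
\textup{unique tangent cone at infinity}&\R^+&\R^2/\Z_2
\end{array}
\]
\end{theorem}

This contains Hein's existence and asymptotics theorems \cite[Theorems 1.3 and 1.5]{H}. He assumes that $\int_M\omega^2<\infty$, that $\omega$ integrates to zero over the bad cycles, and that $\alpha$ is large.

One correction is needed to the preprint version of \cite{H} dated August 27, 2010. It states $\nu=2$ for all seven types in (ii), which is false for $\mathrm{IV}^*$, $\mathrm{III}^*$ and $\mathrm{II}^*$. The orders above are the known correct ones \cite[Theorem 1.1 and \S4]{CC2}. Proposition \ref{sharp} shows that they cannot be improved in these three cases.

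\subsection*{Previous proofs}
Hein glues $\omega$ to a semi-flat metric of Greene--Shapere--Vafa--Yau \cite{GSVY}, using a $\partial\bar\partial$-lemma of Gross--Wilson \cite{GW}. He solves the Monge--Amp\`ere equation by the method of Tian--Yau \cite{TY}, which rests on weighted Sobolev inequalities and Moser iteration. He then proves decay by energy estimates, a further Moser iteration and a bootstrap across scales.

Later work on singular $D$ improves the statement and relies on the same analysis. Chen--Chen \cite{CC3} allow every $\alpha$ when the monodromy is finite and $\omega$ is K\"ahler on $X$. Collins--Jacob--Lin \cite{CJL} remove the condition on bad cycles for type $\mathrm I_b$ by introducing non-standard semi-flat metrics.

For smooth $D$ and $\omega$ K\"ahler on $X$, the simplest proof we know is that of Haskins--Hein--Nordstr\"om \cite{HHN}, whose analytic theorem also underlies the recent paper \cite{CW}. It uses a weighted Sobolev inequality and Fredholm theory on cylinders, and it does not cover singular fibres of $X$.

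\subsection*{What is new}
Our contribution is the proof. It replaces the three main steps above, each by an argument that is the same for all fibre types.
\begin{enumerate}
\item \emph{The $C^0$ estimate.} The pluriharmonic function $\log|f|$ is a barrier for every K\"ahler metric. It confines the extrema of the potential to a fixed compact set, where a local estimate applies. Volume growth and global Sobolev or Poincar\'e inequalities play no role.
\item \emph{The background metric.} The fibrewise average of $\omega$ is already semi-flat up to a form on the base, and it differs from $\omega$ by $\ddb$ of a function. So no cohomological obstruction has to be computed or removed.
\item \emph{Decay.} After rescaling, a whole level set of $|f|$ is covered by one chart of fixed size. Harnack's inequality in this chart gives decay, and Schauder's estimate gives it for all derivatives at the correct scale.
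\end{enumerate}
The same charts give the curvature asymptotics without a computer calculation.

We use several known ideas. The perturbed equation \eqref{MAa} was solved by Cheng--Yau \cite{CY}. Its use here, and the observation that the extrema lie in the support of the data, come from Tian--Yau \cite{TY}; see also \cite{H}. The local estimate is B\l ocki's use of the Alexandrov--Bakelman--Pucci method \cite{B1}. A similar combination of localization and a local estimate appears for solitons in \cite{CD}. Adding a bump form from the base is taken from \cite{H}, and subtracting volume far out on the end is taken from \cite{CC3}.

\subsection*{Standard facts}
Write $\Delta_{\omega'}=\tr_{\omega'}\ddb$. Given a K\"ahler form $\omega_0$, put $\omega_u=\omega_0+\ddb u$. We use linear elliptic theory on bounded domains \cite{GT}, the Weierstrass model recalled in Section \ref{periods}, and three local facts.

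\begin{itemize}
\item[(A)] Let $K,K'$ be compact subsets of a connected K\"ahler manifold. If $u\le0$, $\omega_u\ge0$ and $\max_Ku=0$, then $\int_{K'}|u|\le C(K,K',\omega_0)$. This follows from the sub-mean-value inequality along a chain of coordinate balls; cf.\ \cite[Theorem 3.2.12]{Ho}.
\item[(B)] (Chern--Lu inequality; see \cite[Proposition 7.1]{JMR}.) If $\omega',\omega_0$ are K\"ahler, $|\Rm(\omega_0)|\le C$ and $\Ric\omega'\ge-\omega'-C\omega_0$, then $S=\tr_{\omega'}\omega_0$ satisfies $\Delta_{\omega'}\log S\ge-1-C_1S$ pointwise, with $C_1=C_1(C)$.
\item[(C)] (Evans--Krylov and Schauder; see \cite{B2}.) On a ball in $\C^2$, let $\omega_0$ be $C$-equivalent to the Euclidean form. Let $u$ be a smooth solution of $\omega_u^2=e^{G+au}\omega_0^2$ with $0\le a\le1$, $|u|\le C$ and $C^{-1}\omega_0\le\omega_u\le C\omega_0$. Then on smaller balls each derivative of $u$ is bounded in terms of $C$ and finitely many $C^k$ norms of $\omega_0$ and $G$.
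\end{itemize}

Throughout, $z=1/f$ and $s=t+i\varphi=\log f$. Thus $t=\log|f|$ is pluriharmonic where $f\ne0$, and the sets $\{t\le T\}\subset M$ are compact. Forms on $\C$ are identified with their pull-backs to $M$.

\section{The Monge--Amp\`ere equation}

\begin{lemma}\label{mp}
Let $\omega'$ be any K\"ahler metric on $M$, let $v\in C^2(M)$ be bounded above, and let $c,T\in\R$.

\textup{(a)} If $\Delta_{\omega'}v\ge0$ on $\{t>T,\ v>c\}$, then $\sup_{t\ge T}v\le\max(c,\max_{t=T}v)$.

\textup{(b)} If $\Delta_{\omega'}v>0$ on $\{v>c\}$, then $v\le c$.
\end{lemma}

\begin{proof}
(a) Let $c'$ be the right-hand side and let $\delta>0$. The open set $\{t>T,\ v-\delta(t-T)>c'\}$ is relatively compact. On it $v-\delta(t-T)$ is subharmonic with boundary value $c'$, so the set is empty. Let $\delta\to0$.

(b) If $\sup v>c$, then the supremum is attained by (a). At that point $\Delta_{\omega'}v\le0$, a contradiction.
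\end{proof}

We say that $\omega_0$ has \emph{bounded geometry} if each point of $M$ is the image of $0$ under a local biholomorphism from the unit ball of $\C^2$, such that the pull-backs of $\omega_0$ are uniformly equivalent to the Euclidean form and uniformly bounded in each $C^k$. These maps need not be injective. Such a metric is complete. We call $u\in C^\infty(M)$ \emph{admissible} if $u$ is bounded and $C^{-1}\omega_0\le\omega_u\le C\omega_0$ for some $C$.

\begin{proposition}\label{MA}
Let $\omega_0$ be a K\"ahler metric of bounded geometry on $M$. Let $F\in C^\infty_c(M)$ satisfy $\int_M(e^F-1)\omega_0^2=0$. Then $\omega_u^2=e^F\omega_0^2$ has an admissible solution.
\end{proposition}

\begin{proof}
For $0<a\le1$ and $0\le\sigma\le1$, consider admissible solutions of
\begin{equation}\label{MAa}
\omega_u^2=e^{\sigma F+au}\omega_0^2 .
\end{equation}
Constants $C$ will not depend on $a$, $\sigma$ or $u$. We have $\Delta_{\omega_0}u=\tr_{\omega_0}\omega_u-2$ and $\Delta_{\omega_u}(-u)=\tr_{\omega_u}\omega_0-2$. So the inequality of arithmetic and geometric means gives, at each point,
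\begin{equation}\label{amgm}
\sigma F+au>0\ \Rightarrow\ \Delta_{\omega_0}u>0,\qquad
\sigma F+au<0\ \Rightarrow\ \Delta_{\omega_u}(-u)>0 .
\end{equation}

\emph{Step 1: a bound for $\sup|u|$ controls everything.}
By \eqref{amgm} and Lemma \ref{mp}(b),
\begin{equation}\label{au}
|au|\le\sup|F| .
\end{equation}
Next, $\Ric\omega_u=\Ric\omega_0-\sigma\ddb F-a(\omega_u-\omega_0)\ge-\omega_u-C\omega_0$. Put $S=\tr_{\omega_u}\omega_0$ and $A=C_1+1$. By (B),
\[\Delta_{\omega_u}(\log S-Au)\ge S-1-2A .\]
The right-hand side is positive wherever $\log S-Au>\log(1+2A)-A\inf u$. Lemma \ref{mp}(b) therefore gives $S\le(1+2A)e^{A\osc u}$. By \eqref{au}, the ratio $\omega_u^2/\omega_0^2$ is bounded. Hence $\omega_u$ is equivalent to $\omega_0$ with a constant depending only on $\sup|u|$. By (C), all derivatives of $u$ are bounded in terms of $\sup|u|$.

\emph{Step 2: for fixed $a$, equation \eqref{MAa} is solvable with $\sigma=1$.}
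The set of solvable $\sigma$ contains $0$, and it is closed by \eqref{au} and Step 1. For openness, it suffices by the implicit function theorem and elliptic regularity to invert
\[\Delta_{\omega_u}-a\colon C^{2,1/2}(M)\to C^{0,1/2}(M),\]
where the spaces carry the unweighted H\"older norms of $\omega_0$. This operator is injective by Lemma \ref{mp}(b). Given $h$, solve $(\Delta_{\omega_u}-a)v=h$ on $\{t\le T\}$ with zero boundary values. Then $|v|\le a^{-1}\sup|h|$, and interior Schauder estimates give a solution in $C^{2,1/2}(M)$ as $T\to\infty$.

From now on $\sigma=1$. We may assume $F\not\equiv0$, so that $u\not\equiv0$.

\emph{Step 3: $u$ takes both signs.}
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_T=\chi(t/T)$. Then $\ddb\chi_T=\frac12T^{-2}\chi''(t/T)\,dt\wedge d\varphi$ has total variation $O(1/T)$ on $\C$. For large $T$, the hypothesis on $F$ and Stokes' theorem give
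\[
\int\chi_T(e^{au}-1)e^F\omega_0^2=\int\chi_T(\omega_u^2-\omega_0^2)=\int u\,\ddb\chi_T\wedge(\omega_u+\omega_0).
\]
The last integral tends to $0$ as $T\to\infty$, because $u$ is bounded and all fibres have the same area for $\omega_u+\omega_0$. By monotone convergence this is impossible if $u\ge0$ or $u\le0$.

\emph{Step 4: $\sup|u|\le C$.}
Fix $K=\{t\le T\}$ containing the support of $F$. Apply Lemma \ref{mp}(a) with $c=0$ to $u$ and to $-u$, using \eqref{amgm}. By Step 3, $u$ attains both its supremum and its infimum in $K$.

Take holomorphic coordinates $x$, with $|x|\le1$, centred at a minimum point. Since $K$ is compact, we can arrange that this ball lies in a fixed compact set $K'$, and that $c\,\ddb|x|^2\le\omega_0\le C\,\ddb|x|^2$ for a fixed $c>0$. Put
\[v=u+c|x|^2,\qquad \Gamma=\{|x|<1:\ D^2v\ge0,\ u\le\inf u+c\}.\]
For $p\in\R^4$ with $|p|<c$, the function $v-p\cdot x$ is larger on the unit sphere than at $0$. So it has an interior minimum. That point lies in $\Gamma$ and satisfies $Dv=p$. Thus $Dv(\Gamma)$ contains the ball of radius $c$, and $\int_\Gamma\det D^2v\ge1/C$.

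On $\Gamma$ we have $0\le\ddb v\le\omega_u$, and therefore
\[\det D^2v\le C\det(v_{j\bar k})^2\le C .\]
The first inequality is the concavity of $\det^{1/4}$, applied to $D^2v$ and its conjugate by the complex structure. The second follows from \eqref{au}. Hence $|\Gamma|\ge1/C$. Since the supremum of $u$ is attained in $K$, fact (A) gives
\[(\osc u-c)\,|\Gamma|\le C\int_{K'}(\sup u-u)\le C .\]
So $\osc u\le C$, and $\sup|u|\le C$ by Step 3.

The bounds of Step 1 are now independent of $a$. A subsequential limit as $a\to0$ is the required solution.
\end{proof}

\section{The periods}\label{periods}

We recall the Weierstrass model \cite[Lectures II--IV]{Mi}. Near $D=\{z=0\}$, the surface $X$ is the minimal resolution of
\[V^2=4U^3-g_2(z)U-g_3(z).\]
This model has only rational double points, so $dz\wedge dU/V$ is holomorphic and nowhere zero near $D$. Call a function a \emph{unit} if it is holomorphic in $z$ and nonzero at $z=0$. Since the fibres are compact and connected, $\Omega=k\,ds\wedge dU/V$ for a unit $k$. After rescaling $(U,V)$ by $(k^2,k^3)$ we may assume $k=1$.

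The first three rows below are the standard vanishing orders at $z=0$. The last two rows define numbers $\theta$ and $\kappa$. In case (ii) of the theorem, $\nu=\kappa/\theta$.
\[
\begin{array}{c|cccccccc|cc}
&\mathrm I_0&\mathrm I_0^*&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*&\mathrm I_b&\mathrm I_b^*\\\hline
\ord g_2&\ge0&\ge2&\ge1&1&\ge2&\ge3&3&\ge4&0&2\\
\ord g_3&\ge0&\ge3&1&\ge2&2&4&\ge5&5&0&3\\
\ord(g_2^3-27g_3^2)&0&6&2&3&4&8&9&10&b&b+6\\\hline
\theta&0&\frac12&\frac16&\frac14&\frac13&\frac23&\frac34&\frac56&0&\frac12\\
\kappa&1&1&\frac13&\frac12&\frac23&\frac13&\frac12&\frac23&1&1
\end{array}
\]

\begin{lemma}\label{per}
On a half-plane $\re s>T_0$, the period lattice of $dU/V$ has a holomorphic basis $p_1$, $p_2=\tau p_1$, with $\im\tau>0$, such that
\[
p_1=e^{\theta s}\bigl(c_1+O(e^{-\kappa t})\bigr),\qquad
\tau=\begin{cases}\tau_\infty+O(e^{-\kappa t})&\text{for finite monodromy},\\
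\frac{ib}{2\pi}s+c_2+O(e^{-t})&\text{for }\mathrm I_b\text{ and }\mathrm I_b^*,\ b\ge1.\end{cases}
\]
Here $c_1\ne0$ and $\im\tau_\infty>0$, and $\tau_\infty$ represents the modulus listed in Theorem \ref{main}.
\end{lemma}

\begin{proof}
Multiplying the lattice by $e^{-\theta s}$ changes its invariants to $G_2=z^{-4\theta}g_2$ and $G_3=z^{-6\theta}g_3$.

In the first eight columns, $(G_2,G_3)$ converges with error $O(|z|^\kappa)$ to a pair with nonzero discriminant. The map from oriented lattice bases to such pairs is a holomorphic covering, so a basis converges at the same rate. The limit lattice is hexagonal if $G_2\to0$ and square if $G_3\to0$.

In the last two columns, $G_2$ is a unit and the $j$-invariant has a pole of order $b$. Since $e^{2\pi i\tau}$ is a local coordinate at $j=\infty$, we can choose the basis so that $e^{2\pi i\tau}$ is $z^b$ times a unit. This gives the formula for $\tau$. The invariant $g_2(\Z+\Z\tau)$ is holomorphic in $e^{2\pi i\tau}$ and nonzero at $0$. Hence $(e^{-\theta s}p_1)^4=g_2(\Z+\Z\tau)/G_2$ is a unit, which gives the formula for $p_1$.
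\end{proof}

On $B=\{t>T_0\}\subset\C$, define $\lambda>0$ and an area form $\gamma_\alpha$ by
\begin{equation}\label{lambda}
\lambda^2=\frac{2\alpha}{\eps}|p_1|^2\im\tau,\qquad \gamma_\alpha=\lambda^2\,dt\wedge d\varphi .
\end{equation}
They are single-valued, because $|p_1|^2\im\tau$ is the area of the lattice. After increasing $T_0$, Lemma \ref{per} gives $\lambda^2\ge c\im\tau\ge c'>0$ on $B$.

\section{The background metric}

Choose a holomorphic section of $f$ over the half-plane $\re s>T_0$. Let $w$ be the fibrewise integral of $dU/V$ starting from this section. Then $\Omega=ds\wedge dw$. Writing $w=x_1p_1+x_2p_2$ defines real coordinates $x\in\R^2/\Z^2$, and translations of $x$ by constants are holomorphic maps.

Another section or lattice basis changes $x$ by an element of $\mathrm{SL}_2(\Z)$ and a shift depending on $s$. This preserves the group of translations. Averaging over that group is therefore a well-defined operation on forms on $f^{-1}(B)$. It preserves type and commutes with $d$ and $\ddb$.

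\begin{lemma}\label{avg}
There are a function $v\in C^\infty(f^{-1}(B))$, a real $2$-form $\gamma$ on $B$, and a holomorphic section over the half-plane whose associated coordinates $y\in\R^2/\Z^2$ satisfy
\[\omega+\ddb v=\eps\,dy_1\wedge dy_2+\gamma .\]
\end{lemma}

\begin{proof}
Let $\omega^\av$ be the average of $\omega$. On each fibre, $\omega$ and $\omega^\av$ have the same area. So there is a unique smooth $v$ with average zero such that $\Theta=\omega+\ddb v-\omega^\av$ restricts to zero on every fibre. The form $\Theta$ is closed, has average zero, and can be written
\[\Theta=i\,(h\,ds\wedge d\bar s+k\,ds\wedge d\bar w+\bar k\,dw\wedge d\bar s),\qquad h\text{ real}.\]
Closedness gives $\partial_wk=0$ and $\partial_wh=\partial_s\bar k$. Under $w\mapsto w+(\text{holomorphic function of }s)$, the coefficient $k$ transforms as a function. On each fibre it is thus an antiholomorphic function with average zero, so $k=0$. Then $h$ is constant on each fibre with average zero, so $h=0$. Hence $\omega+\ddb v=\omega^\av$.

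By translation invariance,
\[\omega^\av=\eps\,(dx_1+a_1)\wedge(dx_2+a_2)+\gamma,\]
where $a_1,a_2$ are real $1$-forms and $\gamma$ is a real $2$-form on the half-plane. The form $\gamma$ descends to $B$, since $2\eps\gamma$ is the fibre integral of $(\omega^\av)^2$. Closedness of $\omega^\av$ gives $da_j=0$. Write $a_j=d\sigma_j$ and put $y=x+\sigma$.

The form $\eps\,dy_1\wedge dy_2=\omega^\av-\gamma$ has type $(1,1)$, so its kernel is a complex line at each point. Hence the level sets of $y$ are holomorphic sections. The coordinates associated with the section $\{y=0\}$ are $y$.
\end{proof}

Define the semi-flat K\"ahler form on $f^{-1}(B)$ by
\[\omega_\SF=\eps\,dy_1\wedge dy_2+\gamma_\alpha=\omega+\ddb v+\gamma_\alpha-\gamma .\]
We have $\Omega\wedge\bar\Omega=4|p_1|^2\im\tau\,dt\wedge d\varphi\wedge dy_1\wedge dy_2$, so $\omega_\SF^2=\alpha\,\Omega\wedge\bar\Omega$ by \eqref{lambda}. The associated metric is
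\begin{equation}\label{gsf}
g_\SF=\lambda^2|ds|^2+\frac{\eps}{\im\tau}\,|dy_1+\tau\,dy_2|^2 .
\end{equation}

\begin{lemma}\label{glue}
There is a K\"ahler form $\omega_0=\omega+\ddb\psi_0$ on $M$ that equals $\omega_\SF$ outside a compact set and satisfies $\int_M(\omega_0^2-\alpha\,\Omega\wedge\bar\Omega)=0$.
\end{lemma}

\begin{proof}
Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ for $t\le T_0+1$ and to $1$ for $t\ge T_0+2$. Let $\beta\ge0$ be a $2$-form on $\C$ that is supported in $\{T_0<t<T_0+3\}$ and positive on the band $\{T_0+1\le t\le T_0+2\}$. For $N>0$ put
\[\omega_1=\omega+\ddb(\chi v)+\chi\,(\gamma_\alpha-\gamma)+N\beta .\]
Off the band this is $\omega+N\beta$ or $\omega_\SF+N\beta$, and so is positive. Over the compact band it restricts on each fibre to $(1-\chi)\omega+\chi\omega^\av>0$. Hence $\omega_1$ is K\"ahler for large $N$.

Let $m=\int_M(\omega_1^2-\alpha\,\Omega\wedge\bar\Omega)$; the integrand has compact support. The region $\{t>T_0+3\}\subset\C$ has infinite $\gamma_\alpha$-area. So it carries a compactly supported smooth function $\rho>-1$ with $2\eps\int\rho\,\gamma_\alpha=-m$. Then $\omega_0=\omega_1+\rho\gamma_\alpha$ is K\"ahler, and $\int_M(\omega_0^2-\omega_1^2)=-m$.

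Finally, every smooth real $2$-form on $\C$ is $\ddb$ of a smooth real function. Hence $\omega_0=\omega+\ddb\psi_0$.
\end{proof}

\section{Existence and decay}

\subsection*{Charts}
Fix a point $q$ far out on the end, over $s_0=t_0+i\varphi_0$. Put $\lambda_0=\lambda(s_0)$ and $\tau_0=\tau(s_0)$. Translate $y$ so that $y(q)=0$, and let $y$ range over $\R^2$. For $L>0$, define coordinates $\zeta\in\C$ and $Y\in\R^2$ by
\[s=s_0+L\zeta,\qquad Y_1+iY_2=\frac{(\eps/\im\tau_0)^{1/2}}{L\lambda_0}\,(y_1+\tau_0y_2).\]
Define holomorphic functions of $\zeta$ by $P=p_1(s)/p_1(s_0)$ and $Q=(\tau(s)-\re\tau_0)/\im\tau_0$. Then $Y_1+QY_2$ is a constant multiple of $y_1+\tau y_2=w/p_1$. So $(\zeta,Y_1+QY_2)$ are holomorphic coordinates, and \eqref{gsf} becomes
\begin{equation}\label{chart}
(L\lambda_0)^{-2}g_\SF=|P|^2\im Q\,|d\zeta|^2+\frac{|dY_1+Q\,dY_2|^2}{\im Q}.
\end{equation}

The \emph{unit chart} at $q$ is the case $L=1$, $|\zeta|<5$. It maps to $M$ by a local diffeomorphism. Put $\eta=e^{-\kappa t_0}$ for finite monodromy and $\eta=1/t_0$ otherwise. By Lemma \ref{per} and Cauchy's estimates, $P=e^{\theta\zeta}+O(\eta)$ and $Q=i+O(\eta)$ with all derivatives. Hence in the unit chart
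\begin{equation}\label{unit}
\lambda_0^{-2}g_\SF=g_\theta+O(\eta)\ \text{ in every }C^k,\qquad g_\theta=|e^{\theta\zeta}d\zeta|^2+|dY|^2 .
\end{equation}
The metric $g_\theta$ is flat.

The fibre through $q$ has diameter at most $C(\im\tau_0)^{1/2}\le C\lambda_0$. So there is $R_0$, independent of $q$, such that
\begin{equation}\label{cover}
\text{the image of }\{|\zeta|\le\pi,\ |Y|\le R_0\}\text{ contains the whole level set }\{t=t_0\}.
\end{equation}

\subsection*{Existence}
By \eqref{unit} and $\inf\lambda>0$, the metric $\omega_0$ of Lemma \ref{glue} has bounded geometry. Apply Proposition \ref{MA} with $e^F=\alpha\,\Omega\wedge\bar\Omega/\omega_0^2$, and put
\[\omega_\CY=\omega_0+\ddb u=\omega+\ddb(\psi_0+u).\]
This metric is equivalent to $\omega_0$, hence complete, and $\omega_\CY^2=\alpha\,\Omega\wedge\bar\Omega$. The existence part of Theorem \ref{main} is proved.

\begin{lemma}[Decay]\label{decay}
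There is $\delta>0$ such that, with respect to $g_\SF$, for large $t$ and all $k\ge0$,
\[|\nabla^k(g_\CY-g_\SF)|\le C_k\,\lambda^{-2-k}e^{-\delta t}.\]
\end{lemma}

\begin{proof}
For large $t$ we have $0=\omega_\CY^2-\omega_0^2=\ddb u\wedge\omega'$, where $\omega'=\omega_\CY+\omega_0$. So $u$ is $\omega'$-harmonic there. In the unit charts, apply (C) to the uniformly bounded functions $\lambda_0^{-2}u$. It shows that, on fixed compact sets, the metrics $\lambda_0^{-2}\omega'$ are uniformly bounded in every $C^k$. They are also uniformly equivalent to the Euclidean metric. Thus the Harnack and Schauder estimates for $\Delta_{\omega'}$ hold in these charts with uniform constants.

Let $u^+(T)$ and $u^-(T)$ be the supremum and infimum of $u$ on $\{t\ge T\}$. For large $T$ both are attained on $\{t=T\}$, by Lemma \ref{mp}(a). Put $m=u^-(T-4)$ and take a unit chart with $t_0=T$. Then $u-m\ge0$ on $\{|\zeta|<4,\ |Y|<2R_0\}$. Harnack's inequality and \eqref{cover} give $u^+(T)-m\le C(u^-(T)-m)$. Therefore
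\[u^+(T)-u^-(T)\le(1-C^{-1})\bigl(u^+(T)-m\bigr)\le(1-C^{-1})\bigl(u^+(T-4)-u^-(T-4)\bigr).\]
Iterating, $u-u_\infty=O(e^{-\delta t})$ for some constant $u_\infty$ and some $\delta>0$. By Schauder's estimate, the same bound holds for all derivatives in the unit charts. Rescaling by $\lambda_0$ gives the claim.
\end{proof}

\section{The asymptotics}

\subsection*{Finite monodromy}
Put $\ell^2=2\alpha|c_1|^2\im\tau_\infty/\eps$, so that $\lambda=\ell e^{\theta t}(1+O(e^{-\kappa t}))$. Over the half-plane, define the flat metric
\[g_\infty=\ell^2e^{2\theta t}|ds|^2+\frac{\eps}{\im\tau_\infty}|dy_1+\tau_\infty dy_2|^2 .\]
In the unit charts, $\lambda_0^{-2}g_\infty=g_\theta+O(\eta)$ in every $C^k$. So \eqref{unit} and Lemma \ref{decay} give, with respect to $g_\infty$,
\begin{equation}\label{fin}
|\nabla^k(g_\CY-g_\infty)|\le C_k\lambda^{-k}\bigl(e^{-\kappa t}+\lambda^{-2}e^{-\delta t}\bigr).
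\end{equation}

\begin{proof}[Proof of \textup{(ii)}]
The function $\varrho=(\ell/\theta)e^{\theta s}$ maps $\{t>T,\ 0<\varphi<2\pi\}$ onto a truncated sector of angle $2\pi\theta$, and $g_\infty=|d\varrho|^2\oplus g_{\eps,\tau_\infty}$. We have $\lambda\asymp|\varrho|$ and $e^{-\kappa t}\asymp|\varrho|^{-\nu}$, with $\nu\le2$. So \eqref{fin} is the ALG estimate.
\end{proof}

\begin{proof}[Proof of \textup{(i)}]
Here $\theta=0$, so \eqref{fin} is exponential convergence. The residue of $\Omega$ is $-dw$, which gives $\ell^2\eps=i\alpha\int_DR\wedge\bar R$.

It remains to identify the cross-section. In Lemma \ref{avg}, start from a section defined across $z=0$. Then $x$ and the forms $a_j$ are single-valued on the end. Put $\mu_j=\oint a_j$, integrated once in $\varphi$. The coordinates $(t,\varphi,y)$ identify the end with $(T_0,\infty)\times\R^3/\Lambda$, where $\Lambda$ is generated by $\{0\}\times\Z^2$ and $(2\pi,\mu_1,\mu_2)$. The metric $g_\infty$ descends to a flat product metric there, so $g_\CY$ is ALH.

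The integral of $\omega$ over the torus $\{t=T,\ x_j=0\}$ equals that of $\omega^\av$, which is $\pm\eps\mu_j$. Up to multiples of the fibre class, these two tori are bad cycles. If $\omega$ integrates to zero over the bad cycles, it follows that $\mu_j\in\Z$. Then $\Lambda=2\pi\Z\times\Z^2$, and the cross-section is $\ell^2d\varphi^2\oplus g_{\eps,\tau_\infty}$.
\end{proof}

\subsection*{A curvature bound}

\begin{lemma}\label{curv}
For every fibre type, with $Q$ and $\eta$ taken from the unit chart at $q$, the curvature of $g_\CY$ at $q$ satisfies
\begin{align*}
\lambda_0^{2+k}|\nabla^k\Rm|&\le C_k(\eta+\lambda_0^{-2}),\\
\lambda_0^2|\Rm|&\ge c\,|Q''(0)-\theta Q'(0)|-C(\eta^2+\lambda_0^{-2}).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, $\lambda_0^{-2}g_\CY$ differs from $\hat g=\lambda_0^{-2}g_\SF$ by $O(\lambda_0^{-2})$ in every $C^k$. So the upper bound follows from \eqref{unit}, and it suffices to prove the lower bound for $\hat g$.

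The field $Z=\partial/\partial Y_1$ is Killing for $\hat g$. Hence for every vector $W$,
\[\Hess|Z|^2(W,W)=2|\nabla_WZ|^2-2\langle R(Z,W)W,Z\rangle .\]
Since $Z$ is parallel for $g_\theta$, we have $\nabla Z=O(\eta)$. Also $|Z|^2=1/\im Q$, with $Q=i+O(\eta)$. The connections of $\hat g$ and $g_\theta$ differ by $O(\eta)$, so
\[\Hess|Z|^2=-\Hess_{g_\theta}\im Q+O(\eta^2)=-\im\bigl((Q''-\theta Q')\,d\zeta^2\bigr)+O(\eta^2).\]
Evaluate this at $\zeta=0$ on a suitable unit vector $W$ in the $\zeta$-plane.
\end{proof}

\subsection*{Infinite monodromy}

\begin{proof}[Proof of \textup{(iii)}]
Now $\im\tau\asymp t$ and $\lambda^2=(c+o(1))\,te^{2\theta t}$ for some $c>0$. Here $\theta=0$ for $\mathrm I_b$ and $\theta=\frac12$ for $\mathrm I_b^*$. By Lemma \ref{decay}, $g_\CY=(1+o(1))g_\SF$. By \eqref{gsf}, $f$ is a Riemannian submersion from $g_\SF$ to $\lambda^2|ds|^2$. Its fibres have area $\eps$ and diameter $O(t^{1/2})$.

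\emph{Distance and volume.} The level sets of $t$ have diameter $O(\lambda)$, so $r\asymp\int_{T_0}^t\lambda\,dt$. The volume enclosed by such a level set is comparable to $\int_{T_0}^t\lambda^2dt$. For $\mathrm I_b$ these quantities are comparable to $t^{3/2}$ and $t^2$. For $\mathrm I_b^*$ they are comparable to $\lambda\asymp t^{1/2}e^{t/2}$ and $te^t$. Thus $|B(o,R)|\asymp R^{4/3}$ and $R^2$, respectively. Also $t\asymp r^{2/3}$ and $t\asymp\log r$, respectively.

\emph{Unit balls and injectivity radius.} Dilate the coordinates of the unit chart at $q$ by $\lambda_0$, which tends to infinity with $t_0$. The pull-back of $g_\CY$ then converges smoothly on compact sets to Euclidean $\R^4$. Over $|\zeta|<1$ the chart is a covering map. Its deck group acts by translations in the lattice $d\,(\Z+\Z\tau_0)$, where $d=(\eps/\im\tau_0)^{1/2}\asymp t_0^{-1/2}$. Lattice vectors outside $d\Z$ have length at least $d\im\tau_0\to\infty$. Hence $|B(q,1)|\asymp d$, and the shortest geodesic loop at $q$ has length $(1+o(1))d$. Since the curvature tends to zero, $\inj(q)\asymp d$. These are the stated rates.

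\emph{Curvature for $\mathrm I_b^*$.} Lemma \ref{per} gives $|Q'(0)|\asymp1/t_0=\eta$ and $Q''(0)=O(e^{-t_0})$. Moreover $\lambda_0^{-2}=o(\eta)$, $\lambda_0\asymp r$ and $\eta\asymp1/\log r$. Since $\theta\ne0$, Lemma \ref{curv} gives all the stated bounds.

\emph{Curvature for $\mathrm I_b$.} Use \eqref{chart} with $L=t_0$ on $|\zeta|<\frac12$, so that $L\lambda_0\asymp r(q)$. As $t_0\to\infty$, we have $P\to1$ and $Q\to i(1+\zeta)$. At this scale, the $k$-th derivative of $g_\CY-g_\SF$ is $O(t_0^ke^{-\delta t_0/2})$ by Lemma \ref{decay}. Hence $(L\lambda_0)^{-2}g_\CY$ converges smoothly on compact sets to the fixed metric
\[(1+\re\zeta)\,|d\zeta|^2+\frac{|dY_1+i(1+\zeta)\,dY_2|^2}{1+\re\zeta}.\]
The surface $\{Y=0\}$ is the fixed set of the isometry $Y\mapsto-Y$, so it is totally geodesic. Its Gauss curvature at $\zeta=0$ is $\frac12$. The limit is therefore not flat at the origin. Scaling back gives $|\Rm|\asymp r^{-2}$ and $|\nabla^k\Rm|\le C_kr^{-2-k}$.

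\emph{Tangent cone for $\mathrm I_b$.} Put $\varrho=\frac23\sqrt c\,\max(t,0)^{3/2}$. At infinity $|d\varrho|\to1$, and $\varrho$ is asymptotically arclength along the curves on which $\varphi$ and $y$ are constant. Its level sets have diameter $O(t^{1/2})=o(\varrho)$. So $\operatorname{dist}(q,q')=|\varrho(q)-\varrho(q')|+o(R)$ on $B(o,R)$, and the rescalings of $M$ converge to $\R^+$.

\emph{Tangent cone for $\mathrm I_b^*$.} Divide the metric by $4cTe^T$ and let $T\to\infty$; this runs through all large scales. Put $\varrho=e^{(s-T)/2}\in\C^*/{\pm1}$. Fix $0<a<1$. On $\{a\le|\varrho|\le1/a\}$, the base metric is $(1+o(1))(t/T)|d\varrho|^2$. This converges uniformly to $|d\varrho|^2$, and the fibres shrink to points. The inner region $\{t\le T+2\log a\}$ has rescaled diameter $O(a)$ for large $T$, because $r\asymp\lambda$. Letting $a\to0$ shows that the rescalings converge to $\C/{\pm1}$.
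\end{proof}

This completes the proof of Theorem \ref{main}. It remains to justify the correction mentioned in the introduction.

\begin{proposition}\label{sharp}
For each of the types $\mathrm{IV}^*$, $\mathrm{III}^*$, $\mathrm{II}^*$ there is a pair $(X,D)$ for which $|\Rm(g_\CY)|\asymp r^{-2-\nu}$ near infinity. These metrics are not ALG of any order greater than $\nu$.
\end{proposition}

\begin{proof}
Take $(g_2,g_3)=(z^3,z^4)$, $(z^3,z^5)$ and $(z^4,z^5)$, respectively. These are minimal Weierstrass data with $\deg g_2\le4$ and $\deg g_3\le6$, so they define rational elliptic surfaces \cite{Mi}. The fibre at $z=0$ has the required type.

The function $j-j(\tau_\infty)$ vanishes to orders $1,1,2$ in $z$, and to orders $3,2,3$ in $\tau-\tau_\infty$. Hence $\tau-\tau_\infty=(c+o(1))e^{-\kappa s}$ with $c\ne0$. By Cauchy's estimates,
\[|Q''(0)-\theta Q'(0)|=\Bigl(\frac{|c|\,\kappa(\kappa+\theta)}{\im\tau_\infty}+o(1)\Bigr)\eta .\]
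We have $\lambda_0\asymp r$ and $\eta\asymp r^{-\nu}$ with $\nu<2$. So Lemma \ref{curv} gives $|\Rm|\asymp r^{-2-\nu}$. On the other hand, an ALG metric of order $\nu'$ has $|\Rm|=O(r^{-2-\nu'})$.
\end{proof}

This proof uses only that, near infinity, $\omega_\CY=\omega_\SF+\ddb u$ with $u$ admissible and $\omega_\CY^2=\omega_\SF^2$. It therefore applies equally to the metrics constructed in \cite{H}.

\end{document}
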